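\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}[1]{\mathbb{E}\!\left[#1\right]}
\newcommand{\PP}[1]{\mathbb{P}\!\left[#1\right]}
\newcommand{\II}[1]{\mathbf{1}\!\left\{#1\right\}}

\newtheoremstyle{break}{\topsep}{\topsep}{\itshape}{}{\bfseries}{}{\newline}{}
\theoremstyle{break}
\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\title{Cache Miss Estimation by Counting Gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  This paper gives a short proof of the expansion, due to Olmos, Graham and
  Simonian, of the expected number of misses in a Least Recently Used (LRU)
  cache fed by a Poisson cluster process. First, we attach to each request the
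  gap that follows it, the last gap of a document being infinite. These gaps
  count both the misses of a document and the documents competing with it,
  which gives an exact formula in a few lines. Then, the expectation of one
  pointwise inequality yields the \emph{Che approximation} and its correction
  of order $1/C$, where $C$ is the cache size. The proof requires smoothness
  at a single point, and it extends to clusters that are not Cox processes.
\end{abstract}

\noindent\textbf{MSC:} 68M20, 60G55, 60K30.\\
\textbf{Keywords:} LRU cache policy, Poisson cluster process, Che
approximation, working set, Voronovskaya formula.

\section{Introduction}

A cache keeps copies of a few documents near their users, so that fewer
requests have to cross the network. A request is a \emph{hit} when the cache
holds the document, and a \emph{miss} otherwise. A \emph{Least Recently Used}
(LRU) cache of size $C$ holds the $C$ distinct documents that were requested
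last. A request therefore misses in exactly two cases:
\begin{itemize}
  \item it is the first request for its document;
  \item at least $C$ other documents have been requested since the previous
    request for its document.
\end{itemize}
In real traffic, documents are published, attract requests for a while, and are
then forgotten. Traverso et al.~\cite{traverso} and Olmos et al.~\cite{catalog}
modeled this by a Poisson cluster process, with one cluster per document. For
this model, Olmos, Graham and Simonian~\cite{ogs} expanded the expected number
of misses per document up to $o(1/C)$, when the publication rate grows in
proportion to $C$. Our purpose is to prove their theorem more simply.

We first recall the work on which we draw. Denning and Schwartz~\cite{denning}
related the mean number of distinct pages referenced in a window to the
distribution of the intervals between references. Fagin~\cite{fagin} and Che et
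al.~\cite{che} approximated LRU by a cache that keeps a document for a fixed
time after each request. This \emph{Che approximation} has been justified by
Fricker et al.~\cite{fricker} for independent references, by Jiang et
al.~\cite{jiang} for stationary request streams, and by Gao et al.~\cite{gao}
for multi-turn conversations with language models. For the cluster model,
Leonardi and Torrisi~\cite{leonardi} showed that the number of documents
requested in a window is Poisson, wrote the hit probability as an average over
the eviction time, and bounded the error of the approximation.

The only derivation of the $1/C$ term that we know for this model is that
of~\cite{ogs}. It constructs a family of exit times, obtains an integral
formula from the densities of spacings of order statistics, and links the two
by differentiating under an integral sign. The result is a Gamma average, which
is expanded using a large deviations bound, a result on central moments of the
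Gamma law, the central limit theorem, Slutsky's theorem and uniform
integrability. A variant of this last step by Laplace's method is sketched
there too.

We make two simplifications. Firstly, in Sections~\ref{sec:model}
to~\ref{sec:formula}, we charge each miss to a gap between requests, and charge
the first miss to an infinite gap placed after the last request. The same gaps
measure the set of windows in which a document is requested. This is a pathwise
form of the Denning--Schwartz relation, and it leads to the Gamma average with
no exit time process, order statistics or differentiation. Secondly, in
Section~\ref{sec:expansion}, we bound the Taylor remainder by a polynomial of
degree four, so that no tail estimate or limit theorem is needed. This second
device is classical. The Gamma average is the Post--Widder operator, and its
expansion is a known formula of Voronovskaya type~\cite{voronovskaya},
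see~\cite{abel} and its references; we prove what we need of it.
Section~\ref{sec:conclusion} concludes, and the proofs are gathered in
Section~\ref{sec:proofs}. The whole proof of the main theorem consists of
Sections~\ref{sec:proof_gaps} to~\ref{sec:proof_expansion}, and uses no result
from~\cite{ogs}.

\section{Document Request Model}
\label{sec:model}

We work in the model of~\cite{ogs}. The \textbf{canonical intensity} is a
random function $\lambda\ge0$ on $[0,\infty)$, for which we set
\[
  \Lambda(t)=\int_0^t\lambda(u)\,\dd u\,,\qquad
  \Lambda=\Lambda(\infty)<\infty\quad\text{a.s.}
\]
Given $\lambda$, the \textbf{canonical request process} $\xi$ is Poisson with
intensity $\lambda$. It has finitely many points $\Theta_1<\dots<\Theta_N$,
possibly none.

Documents are published at the points $a$ of a Poisson process of rate
$\gamma>0$ on $\RR$. The document published at $a$ is requested at the times
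$a+\xi_a$, where the $\xi_a$ are copies of $\xi$, independent of one another
and of the publication times. Thus the pairs $(a,\xi_a)$ form a Poisson process
$\Pi$ with mean measure $\gamma\,\dd a\otimes\PP{\xi\in\cdot\,}$; this is the
marking theorem~\cite[Theorem~5.6]{last}.

Except in Proposition~\ref{pro:infinite}, we assume that
\begin{equation}
  \label{eq:mean}
  0<\E{\Lambda}=\E{N}<\infty\,.
\end{equation}
This is also the setting of~\cite{ogs}, where $\E{N}$ is the denominator of the
miss probability and the proof of the expansion invokes its finiteness. The
results are expressed through the functions
\begin{equation}
  \label{eq:m}
  m(t)=\E{\int_0^\infty\lambda(u)\,\ee^{-(\Lambda(u+t)-\Lambda(u))}\,\dd u},
  \qquad
  M(t)=\int_0^t m(w)\,\dd w\,,\qquad t\ge0\,,
\end{equation}
which depend neither on $\gamma$ nor on $C$.

\section{Tagging a Document and Counting its Gaps}
\label{sec:gaps}

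Misses are counted for a typical document, that is, under the Palm distribution
of $\Pi$ at publication time $0$, averaged over the mark. By the Slivnyak--Mecke
theorem~\cite[Proposition~13.1.VII]{daley}, the Palm distribution of a Poisson
process $\Pi$ at a point $x$ is the law of $\Pi+\delta_x$. So we simply add to
$\Pi$ a \textbf{tagged document}, whose request process
$\xi=\{\Theta_1<\dots<\Theta_N\}$ is independent of $\Pi$.

Let $X[s,s']$ be the number of documents of $\Pi$ requested at least once
during $[s,s']$. By the LRU rule, the number of misses of the tagged document
is
\begin{equation}
  \label{eq:misses}
  \mu_C=\II{N\ge1}+\sum_{r=1}^{N-1}\II{X[\Theta_r,\Theta_{r+1}]\ge C},
\end{equation}
and the miss probability is $\E{\mu_C}/\E{N}$.

We give each of the $N$ requests a \textbf{gap}:
\[
  G_r=\Theta_{r+1}-\Theta_r\quad\text{for }1\le r<N\,,
  \qquad G_N=\infty\,.
\]
There are no gaps when $N=0$, and empty sums are zero.

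\begin{pro}[Gaps and Windows]
  \label{pro:gaps}
  Let $s\in\RR$ and $t\ge0$. Then:
  \begin{enumerate}[label=\textnormal{(\roman*)}]
    \item The expected number of gaps longer than $t$ is
      \begin{equation}
        \label{eq:gaps}
        \E{\sum_{r=1}^N\II{G_r>t}}=m(t)\,.
      \end{equation}
    \item The variable $X[s,s+t]$ is Poisson with mean $\gamma M(t)$.
  \end{enumerate}
\end{pro}

The proof is in Section~\ref{sec:proof_gaps}.

By~\eqref{eq:gaps}, the function $m$ is non-increasing and
$0<\PP{N\ge1}\le m\le\E{N}$. Hence $M$ is a continuous increasing bijection of
$[0,\infty)$, and the function
\[
  f=m\circ M^{-1}
\]
is positive, non-increasing and bounded.

\section{Exact Formula for the Expected Misses}
\label{sec:formula}

Let $S_C$ be a sum of $C$ independent exponential variables of mean $1$.
Part~(ii) of Proposition~\ref{pro:gaps} says how likely a given gap is to
produce a miss, and part~(i) sums over the gaps. Together they give the
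following formula, which is reached in~\cite[Section~5]{ogs} by the longer
route described above.

\begin{thm}[Expected Misses as a Gamma Average]
  \label{thm:formula}
  For every integer $C\ge1$ and every $\gamma>0$,
  \[
    \E{\mu_C}=\E{f(S_C/\gamma)}.
  \]
\end{thm}

The proof is in Section~\ref{sec:proof_formula}.

\section{Asymptotic Expansion}
\label{sec:expansion}

Fix $\theta>0$ and the law of $\lambda$, and let $C\to\infty$ with
$C=\gamma\theta$. The variable $S_C/\gamma$ then has mean $\theta$ and variance
$\theta^2/C$. Replacing it by its mean gives the Che approximation
$f(\theta)=m(t_\theta)$, where $t_\theta=M^{-1}(\theta)$ is the
\textbf{characteristic time}. The variance accounts for the next term. This is
the main theorem of~\cite{ogs}, where it is stated under the stronger
assumption that $m\in\mathcal{C}^2(0,\infty)$.

\begin{thm}[The Olmos--Graham--Simonian Expansion]
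  \label{thm:expansion}
  Suppose that $m$ is twice differentiable at $t_\theta$. As $C\to\infty$ with
  $C=\gamma\theta$,
  \begin{equation}
    \label{eq:expansion}
    \E{\mu_C}=m(t_\theta)+\frac{e(t_\theta)}{C}+o\!\left(\frac1C\right),
    \qquad
    e(t_\theta)=\frac{\theta^2}{2m(t_\theta)^2}
    \left(m''(t_\theta)-\frac{m'(t_\theta)^2}{m(t_\theta)}\right).
  \end{equation}
\end{thm}

The proof is in Section~\ref{sec:proof_expansion}.

\begin{rmk}[General Clusters]
  The Cox structure serves only to prove~\eqref{eq:gaps}. If we
  take~\eqref{eq:gaps} as the definition of $m$, then
  Theorems~\ref{thm:formula} and~\ref{thm:expansion} hold, with the same
  proofs, for any random finite set $\xi\subset[0,\infty)$ with
  $0<\E{N}<\infty$.
\end{rmk}

We end this section with a complement, which is not needed for
Theorem~\ref{thm:expansion}. Although the proof in~\cite{ogs} uses
$\E{\Lambda}<\infty$, the model section of that paper only asks that the mean
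number of documents requested in a bounded window be finite. This number is
$\gamma M(t)$ for a window of length $t$. The next result determines what
remains true under this weaker condition.

\begin{pro}[Infinite Mean Number of Requests]
  \label{pro:infinite}
  In place of~\eqref{eq:mean}, suppose that $\E{\Lambda}=\infty$ and that
  $M(t)<\infty$ for all $t$.
  \begin{enumerate}[label=\textnormal{(\roman*)}]
    \item If $m$ is twice differentiable at $t_\theta$,
      then~\eqref{eq:expansion} holds if and only if $\E{\mu_C}<\infty$ for
      at least one $C$, with $\gamma=C/\theta$.
    \item There is such a model in which $m\in\mathcal{C}^\infty(0,\infty)$
      and $\E{\mu_C}=\infty$ for all $C$ and $\gamma$.
  \end{enumerate}
\end{pro}

The proof is in Section~\ref{sec:proof_infinite}.

\section{Concluding Remarks}
\label{sec:conclusion}

We have derived the expansion of~\cite{ogs} by reading the gaps of a document
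in two ways. The sum $\sum_r\II{G_r>t}$ is its number of misses in a cache that
keeps it for a time $t$ after each request. The integral of this sum,
$\sum_r\min(G_r,t)$, is the time it spends in that cache. This is why the single
function $m$ governs both the misses of the tagged document and the competition
from the other documents.

Since Theorem~\ref{thm:formula} identifies $\E{\mu_C}$ with the Post--Widder
operator of index $C$ applied to $f$ at the point $\theta$, further terms of
the expansion can be read from the literature on that operator when $m$ is
smoother, see~\cite[Corollary~2]{abel}.

\section{Proof Section}
\label{sec:proofs}

\subsection{Proof of Proposition~\ref{pro:gaps}}
\label{sec:proof_gaps}

(i) The sum in~\eqref{eq:gaps} counts the points $u$ of $\xi$ such that $\xi$
has no point in $(u,u+t]$. Condition on $\lambda$, and assume $\Lambda>0$, since
otherwise there is no contribution to either side. Then $\xi$ consists of a
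Poisson$(\Lambda)$ number of independent points of density $\lambda/\Lambda$,
each of which avoids $(u,u+t]$ with probability
$z(u)=1-(\Lambda(u+t)-\Lambda(u))/\Lambda$. The conditional mean of the count
is therefore
\[
  \sum_{n\ge1}\ee^{-\Lambda}\frac{\Lambda^n}{n!}\;
  n\int_0^\infty\frac{\lambda(u)}{\Lambda}\,z(u)^{n-1}\,\dd u
  =\int_0^\infty\lambda(u)\,\ee^{-(\Lambda(u+t)-\Lambda(u))}\,\dd u\,,
\]
which is an instance of Mecke's formula. Averaging over $\lambda$ gives $m(t)$.

\medskip\noindent
(ii) The variable $X[s,s+t]$ counts the points of the Poisson process $\Pi$ in
a fixed set. It is thus Poisson, and its mean is $\gamma$ times the expected
length of
\[
  \{a\in\RR : a+\Theta_r\in[s,s+t]\text{ for some }r\}\,.
\]
The reflection $a\mapsto s+t-a$ maps this set onto
$\bigcup_r[\Theta_r,\Theta_r+t]$. Cutting this union at the points $\Theta_r$
leaves one piece of length $\min(G_r,t)$ for each $r$. By~(i), the expected
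length is
\[
  \E{\sum_{r=1}^N\min(G_r,t)}
  =\int_0^t\E{\sum_{r=1}^N\II{G_r>w}}\dd w=M(t)\,.
\]

\subsection{Proof of Theorem~\ref{thm:formula}}
\label{sec:proof_formula}

Take $S_C$ independent of $\xi$, and put $T=M^{-1}(S_C/\gamma)$. Since $S_C$
has the law of the $C$-th point of a unit Poisson process,
Proposition~\ref{pro:gaps}~(ii) gives, for all $s\in\RR$ and $t\ge0$,
\[
  \PP{X[s,s+t]\ge C}=\PP{S_C<\gamma M(t)}=\PP{T<t}.
\]
Both $\Pi$ and $T$ are independent of $\xi$. Given $\xi$, the term of index
$r<N$ in~\eqref{eq:misses} therefore has the same mean as $\II{G_r>T}$. When
$N\ge1$, the remaining term is $1=\II{G_N>T}$. Hence
\[
  \E{\mu_C}=\E{\sum_{r=1}^N\II{G_r>T}}=\E{m(T)}=\E{f(S_C/\gamma)},
\]
where the second equality is~\eqref{eq:gaps}, applied conditionally on $T$.

\subsection{Proof of Theorem~\ref{thm:expansion}}
\label{sec:proof_expansion}

Near $t_\theta$, the function $m$ is differentiable and $M'=m>0$. So
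$f'=(m'/m)\circ M^{-1}$ near $\theta$, and one more application of the chain
rule gives
\begin{equation}
  \label{eq:chain}
  f(\theta)=m(t_\theta)\,,\qquad
  f''(\theta)=\frac{(m'/m)'(t_\theta)}{m(t_\theta)}
  =\frac{2e(t_\theta)}{\theta^2}\,.
\end{equation}
Define the remainder $\rho$ by
\[
  f(y)=f(\theta)+f'(\theta)(y-\theta)+\tfrac12f''(\theta)(y-\theta)^2+\rho(y)\,.
\]
For each $\varepsilon>0$ there is a constant $K$ such that
\begin{equation}
  \label{eq:remainder}
  |\rho(y)|\le\varepsilon\,(y-\theta)^2+K\,(y-\theta)^4
  \qquad\text{for all }y\ge0\,.
\end{equation}
Indeed, $\rho(y)=o((y-\theta)^2)$ by Taylor's formula, so the first term
suffices in a neighborhood of $\theta$. Outside that neighborhood the second
term suffices, because $\rho$ is a bounded function minus a polynomial of
degree at most two.

Let $Y_C=S_C/\gamma=\theta S_C/C$. An exponential variable of mean $1$ has
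variance $1$ and fourth central moment $9$, so
\[
  \E{Y_C}=\theta\,,\quad
  \E{(Y_C-\theta)^2}=\frac{\theta^2}{C}\,,\quad
  \E{(Y_C-\theta)^4}=\theta^4\,\frac{9C+3C(C-1)}{C^4}\le\frac{9\theta^4}{C^2}\,.
\]
Taking the expectation of~\eqref{eq:remainder} at $y=Y_C$, and using
Theorem~\ref{thm:formula} and~\eqref{eq:chain}, we get
\[
  C\left|\E{\mu_C}-m(t_\theta)-\frac{e(t_\theta)}{C}\right|
  =C\,\bigl|\E{\rho(Y_C)}\bigr|
  \le\varepsilon\theta^2+\frac{9K\theta^4}{C}\,.
\]
Letting $C\to\infty$ and then $\varepsilon\to0$ proves the theorem.

\subsection{Proof of Proposition~\ref{pro:infinite}}
\label{sec:proof_infinite}

Sections~\ref{sec:proof_gaps} and~\ref{sec:proof_formula} only integrate
non-negative quantities, and $M$ is still a continuous increasing bijection of
$[0,\infty)$. So Theorem~\ref{thm:formula} remains valid, with values in
$[0,\infty]$. Since $m(t)\le M(t)/t$, the non-increasing function $f$ is finite
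on $(0,\infty)$.

\medskip\noindent
(i) The condition is clearly necessary. Conversely, write $f=f_1+f_2$, where
$f_1$ vanishes on $[0,\theta/8)$ and $f_2$ vanishes on $[\theta/8,\infty)$. The
function $f_1$ is bounded and equals $f$ near $\theta$, so
Section~\ref{sec:proof_expansion} shows that $\E{f_1(Y_C)}$ has the
expansion~\eqref{eq:expansion}. The density
$g_C(x)=C^Cx^{C-1}\ee^{-Cx}/(C-1)!$ of $Y_C/\theta$ satisfies
\[
  \frac{g_{C+1}(x)}{g_C(x)}=\left(1+\frac1C\right)^{C+1}x\,\ee^{-x}
  \le4x\le\frac12\,,\qquad 0<x<\frac18\,.
\]
Thus $\E{f_2(Y_{C+1})}\le\frac12\E{f_2(Y_C)}$. If $\E{\mu_C}$ is finite for one
$C$, it follows that $\E{f_2(Y_C)}=O(2^{-C})$ as $C\to\infty$, which
proves~\eqref{eq:expansion}.

\medskip\noindent
(ii) Take $\lambda(u)=R\,\ee^{-u}$, where $\PP{\log R\ge x}=x^{-2}$ for $x\ge1$.
With $\sigma=1-\ee^{-t}$, the substitution $v=R\,\ee^{-u}$ in~\eqref{eq:m} gives
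\[
  m(t)=\E{\int_0^R\ee^{-\sigma v}\,\dd v}
  =\int_0^\infty\PP{R\ge v}\ee^{-\sigma v}\,\dd v\,.
\]
The last expression is the Laplace transform of a bounded function, so $m$ is
smooth on $(0,\infty)$. The middle one is at most $\E{\min(R,1/\sigma)}$, and
$\dd t=\ee^t\,\dd\sigma$, so
\[
  M(t)\le\ee^t\int_0^1\E{\min(R,1/\sigma)}\dd\sigma
  =\ee^t\,\E{1+\log R}<\infty\,.
\]
For $0<t\le1/\ee$, restricting the Laplace integral to $v\le1/t$ and using
$\sigma\le t$ yields
\[
  m(t)\ge\frac{1}{\ee\,t\log^2(1/t)}\,,
  \qquad\text{and hence}\qquad
  M(t)\ge\frac{1}{\ee\log(1/t)}\,.
\]
The variable $T=M^{-1}(S_C/\gamma)$ has density
$\gamma^C m\,M^{C-1}\ee^{-\gamma M}/(C-1)!$. Therefore, for some $c>0$
depending on $C$ and $\gamma$,
\[
  \E{\mu_C}=\E{m(T)}\ge c\int_0^{1/\ee}\frac{\dd t}{t^2\log^{C+3}(1/t)}=\infty\,.
\]

\begin{thebibliography}{99}

\bibitem{abel}
U.~Abel, O.~Agratini and R.~P\u{a}lt\u{a}nea (2025).
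A complete asymptotic expansion for the semi-exponential Post--Widder
operators. arXiv:2509.12270.

\bibitem{che}
H.~Che, Y.~Tung and Z.~Wang (2002).
Hierarchical web caching systems: modeling, design and experimental results.
\emph{IEEE J. Sel. Areas Commun.} \textbf{20}(7), 1305--1314.

\bibitem{daley}
D.~J. Daley and D.~Vere-Jones (2008).
\emph{An Introduction to the Theory of Point Processes}, Vol.~II, 2nd ed.
Springer.

\bibitem{denning}
P.~J. Denning and S.~C. Schwartz (1972).
Properties of the working-set model.
\emph{Commun. ACM} \textbf{15}(3), 191--198.

\bibitem{fagin}
R.~Fagin (1977).
Asymptotic miss ratios over independent references.
\emph{J. Comput. System Sci.} \textbf{14}(2), 222--250.

\bibitem{fricker}
C.~Fricker, P.~Robert and J.~Roberts (2012).
A versatile and accurate approximation for LRU cache performance.
\emph{Proc. 24th International Teletraffic Congress}. arXiv:1202.3974.

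\bibitem{gao}
C.~Gao, D.~Simchi-Levi and H.~Yao (2026).
Improving hit ratios in LLM serving: from descriptive characterization to
prescriptive optimization. arXiv:2609.02027.

\bibitem{jiang}
B.~Jiang, P.~Nain and D.~Towsley (2017).
On the convergence of the TTL approximation for an LRU cache under independent
stationary request processes. arXiv:1707.06204.

\bibitem{last}
G.~Last and M.~Penrose (2017).
\emph{Lectures on the Poisson Process}. Cambridge University Press.

\bibitem{leonardi}
E.~Leonardi and G.~L. Torrisi (2017).
Modeling least recently used caches with shot noise request processes.
\emph{SIAM J. Appl. Math.} \textbf{77}(2), 361--383. arXiv:1411.4759.

\bibitem{ogs}
F.~Olmos, C.~Graham and A.~Simonian (2018).
Cache miss estimation for non-stationary request processes.
\emph{Stochastic Systems} \textbf{8}(1), 75--90.
Our references are to the version arXiv:1511.07392.

\bibitem{catalog}
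F.~Olmos, B.~Kauffmann, A.~Simonian and Y.~Carlinet (2014).
Catalog dynamics: impact of content publishing and perishing on the performance
of a LRU cache. \emph{Proc. 26th International Teletraffic Congress}.

\bibitem{traverso}
S.~Traverso, M.~Ahmed, M.~Garetto, P.~Giaccone, E.~Leonardi and S.~Niccolini
(2013). Temporal locality in today's content caching: why it matters and how to
model it. \emph{ACM SIGCOMM Comput. Commun. Rev.} \textbf{43}(5), 5--12.

\bibitem{voronovskaya}
E.~Voronovskaya (1932).
D\'etermination de la forme asymptotique d'approximation des fonctions par les
polyn\^omes de M.~Bernstein. \emph{C. R. Acad. Sci. URSS}, 79--85.

\end{thebibliography}

\end{document}
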